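\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\DL}{\mathcal{D}'_{L^1}}
\newcommand{\ffi}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dl}{\,\mathrm{d}\lambda}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\scal}[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

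\begin{document}

\title[Distributions convolvable with Poisson kernels]{A short proof of the
characterization of distributions convolvable with Poisson kernels on homogeneous
Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Damek, Dziuba\'nski, Jaming and P\'erez-Esteva proved that a tempered distribution
on a homogeneous Lie group is $\cS'$-convolvable with a Poisson kernel exactly when
it is a finite sum of derivatives of functions in a weighted $L^1$ space, and that
it is then the boundary value of its Poisson integral. We give a short,
self-contained proof of this theorem. It uses no elliptic parametrix and no
combinatorial identity between left- and right-invariant derivatives, and it yields
a rate for the boundary convergence in the strong topology. We also derive the
accompanying global weak-$L^1$ estimate from Vitali's covering lemma.
\end{abstract}

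\keywords{homogeneous Lie groups, integrable distributions, $\cS'$-convolution,
Poisson integrals}

\maketitle

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple account of Poisson integrals of
distributions on a homogeneous Lie group. There are two things to be determined: the
distributions that have a Poisson integral, and the way in which this integral
approaches its boundary datum.

The model is the half-space $\R^{n+1}_+$. Its Poisson kernel decays only like
$|x|^{-n-1}$, so a distribution has to satisfy a growth restriction in order to be
convolved with it. Working with the $\cS'$-convolution of \cite{HO,Sh}, Alvarez,
Guzm\'an-Partida and Sk\'ornik \cite{AGS} found the exact restriction:
$(1+|x|^2)^{-(n+1)/2}T$ has to be an integrable distribution in the sense of
Schwartz \cite{Sc}. The resulting harmonic functions and their boundary values were
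studied in \cite{AGP}, and Wittsten \cite{Wi} adapted the methods of these two
papers to generalized axially symmetric potentials.

Damek, Dziuba\'nski, Jaming and P\'erez-Esteva \cite{DDJP} replaced $\R^n$ by a
homogeneous group $\fN$ and the half-space by its extension $\fS=\fN\rtimes\R_+^*$.
Their kernels are subject to size conditions only, and include the Poisson kernels
estimated in \cite{BDH}. Their main theorem identifies the convolvable distributions
with weighted derivatives of $L^1$ functions. They go on to show that the
convolution is smooth, is harmonic if the kernel is, and has the right boundary
value. We prove all these statements, for the same groups and the same kernels.

In \cite{DDJP}, derivatives of $L^1$ functions are reached through a regularization
criterion, the uniform boundedness principle in $\cD'$, a Euclidean parametrix
rewritten with invariant vector fields, and a further lemma that inserts the weight.
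We replace this chain by the Hahn--Banach theorem and the formula
$f(0)=\int_0^\infty e^{-t}(f-f')(t)\dd t$. This gives one representation theorem for
a whole class of weights, and the characterization follows by applying it to two
weights of the same size. The other long step in \cite{DDJP} is the boundary limit.
There all derivatives are put on the kernel and then removed by iterated Leibniz
expansions, whose limit is recognized through an identity relating left- and
right-invariant operators. We never differentiate the kernel near the origin. That
part of the kernel averages small translations, and the remaining part tends to zero
together with all its derivatives.

Several ingredients are borrowed. The comparison of a regularized kernel with the
weight, and the division by this regularized kernel, come from \cite{AGS,DDJP}; we
keep this step, which is already short. The use of the Hahn--Banach theorem to write
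integrable distributions as derivatives of measures is classical on $\R^n$, see
\cite{Ho}. Decomposing the Dirac mass along successive one-parameter subgroups is a
device of Dixmier and Malliavin \cite{DM}. The sources of the covering argument are
given in Section \ref{sec:global}.

The plan is as follows. Section \ref{sec:back} fixes notation and decomposes the
Dirac mass, and Section \ref{sec:dist} contains the representation theorem. The main
results are in Section \ref{sec:main}, where we recover every statement of
\cite[Section 4]{DDJP}. The last section treats the global estimates of
\cite[Section 5]{DDJP}.

\section{Background and preliminary results}\label{sec:back}

The facts on homogeneous groups recalled in the first two subsections are standard,
see \cite[Chapter 1]{FS}. Positive constants $c,C$ may change from line to line, and
$f\asymp g$ means $cg\le f\le Cg$.

\subsection{Homogeneous groups, norms and convolution}

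Let $\fN$ be a connected, simply connected nilpotent Lie group with automorphic
dilations $\delta_a$, $a>0$. Choose a basis $X_1,\dots,X_n$ of its Lie algebra with
$\delta_aX_j=a^{d_j}X_j$, where $1=d_1\le\dots\le d_n$, and put $Q=\sum d_j$. In the
coordinates $\eta=\exp\sum\eta_jX_j$ we have $\eta^{-1}=-\eta$ and
\begin{equation}\label{eq:law}
(\eta\xi)_k=\eta_k+\xi_k+\text{a polynomial in the }\eta_j,\xi_j\text{ with }j<k.
\end{equation}
The product of $\fS=\fN\rtimes\R_+^*$ is $(\eta,a)(\xi,b)=(\eta\,\delta_a\xi,ab)$.

By \cite{HS} there is a homogeneous norm, smooth and positive away from $0$, with
$|\delta_a\eta|=a|\eta|$, $|\eta^{-1}|=|\eta|$ and $|\eta\xi|\le|\eta|+|\xi|$. It
satisfies $|\eta_j|\le C|\eta|^{d_j}$. Lebesgue measure $\lambda$ is a bi-invariant
Haar measure, which we scale so that the ball $B(\eta,r)=\{\xi:|\xi^{-1}\eta|<r\}$
has measure $r^Q$. We fix an even, smooth, positive function $\omega$ equal to
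$1+|\eta|$ for $|\eta|\ge2$, and set $\omega_\mu=\omega^\mu$. We also fix an even
smooth function $\chi$ supported in $B(0,2)$, with $0\le\chi\le1$ and $\chi=1$ on
$B(0,1)$. Finally,
\[
\check f(\eta)=f(\eta^{-1}),\quad f_a(\eta)=a^{-Q}f(\delta_{1/a}\eta),\quad
f*g(\eta)=\int f(\xi)g(\xi^{-1}\eta)\dl(\xi).
\]

\subsection{Invariant differential operators}

An element $X$ of the Lie algebra acts as the left-invariant vector field
$Xf(\eta)=\frac{\mathrm d}{\mathrm dt}f(\eta\exp tX)|_{t=0}$, whose transpose is
$-X$. For a word $I=(i_1,\dots,i_k)$, possibly empty, write
\[
X_I=X_{i_1}\cdots X_{i_k},\qquad |I|=k,\qquad d(I)=d_{i_1}+\dots+d_{i_k}.
\]
Each $X_I$ is a linear combination of ordered monomials of the same weight $d(I)$,
so the definitions below agree with those of \cite{DDJP}, where ordered monomials
are used. Left invariance gives $X_I(f*g)=f*X_Ig$ whenever one may differentiate
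under the integral.

For a multi-index $\alpha$ let $d(\alpha)=\sum d_j\alpha_j$. Invariant and Euclidean
derivatives are related by finite sums
\begin{equation}\label{eq:change}
X_I=\sum_\alpha p_{I,\alpha}\,\partial^\alpha,\qquad
\partial^\alpha=\sum_Iq_{\alpha,I}\,X_I,
\end{equation}
where $p_{I,\alpha}$ and $q_{\alpha,I}$ are polynomials, homogeneous under the
dilations of degrees $d(\alpha)-d(I)$ and $d(I)-d(\alpha)$ respectively.

\subsection{An explicit decomposition of the Dirac mass}

The next lemma takes the place of a parametrix.

\begin{lemma}\label{lem:dirac}
Let $\Lambda=(1-X_n)\cdots(1-X_1)$. There is $E\in L^1(\fN)$ such that, for every
smooth compactly supported $\ffi$ and every $\eta\in\fN$,
\[
\ffi(\eta)=\int(\Lambda\ffi)(\eta\xi)E(\xi)\dl(\xi).
\]
\end{lemma}

\begin{proof}
Integrating the derivative of $t\mapsto e^{-t}\ffi(\eta\exp tX_j)$ gives
\[
\ffi(\eta)=\int_0^\infty e^{-t}\bigl((1-X_j)\ffi\bigr)(\eta\exp tX_j)\dd t.
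\]
Using this for $j=1,\dots,n$ in turn, we get
\[
\ffi(\eta)=\int_{(0,\infty)^n}(\Lambda\ffi)\bigl(\eta\gamma(t)\bigr)
e^{-t_1-\dots-t_n}\dd t,\qquad\gamma(t)=\exp(t_1X_1)\cdots\exp(t_nX_n).
\]
By \eqref{eq:law}, the $k$-th coordinate of $\gamma(t)$ is $t_k$ plus a polynomial
in $t_1,\dots,t_{k-1}$. Thus $\gamma$ is a diffeomorphism of $\R^n$ onto $\fN$. The
image under $\gamma$ of the probability measure $e^{-t_1-\dots-t_n}\dd t$ on
$(0,\infty)^n$ therefore has a density $E$.
\end{proof}

\subsection{Poisson kernels}

From now on $\Gamma>0$ is fixed, and
\[
s=Q+\Gamma,\qquad\rho=\omega_{-Q-\Gamma}\in L^1(\fN).
\]

\begin{definition}
Let $\cK$ be the space of smooth functions $K$ such that
$|X_IK|\le C_I\,\omega_{-s-d(I)}$ for all $I$. A kernel $\PP$ has \emph{property
$(\cR_\Gamma)$} if $\PP\in\cK$ and $\PP\ge c\rho$.
\end{definition}

By \eqref{eq:change}, $K\in\cK$ if and only if
$|\partial^\alpha K|\le C_\alpha\,\omega_{-s-d(\alpha)}$ for all $\alpha$. From one
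description or the other, we see that $\cK$ contains $\rho$ and is stable under
$K\mapsto\check K$, under $K\mapsto K_a$, under the $X_j$, and under
$\Theta=-Q-\sum d_j\eta_j\partial_j$. Moreover
\begin{equation}\label{eq:scale}
X_j(K_a)=a^{-d_j}(X_jK)_a,\qquad a\partial_aK_a=(\Theta K)_a.
\end{equation}
In particular the bound $|(a\partial_a)^k\PP_a|\le C_k\rho_a$, which is part of the
definition in \cite{DDJP}, holds automatically.

We need two properties of $\rho$. The triangle inequality gives Peetre's inequality
\begin{equation}\label{eq:peetre}
c(1+|\xi|)^{-s}\rho(\eta)\le\rho(\xi\eta),\ \rho(\eta\xi)\le C(1+|\xi|)^s\rho(\eta).
\end{equation}
Integrating in $\xi$, we obtain
\begin{equation}\label{eq:size}
|\ffi|*\rho\asymp\rho\qquad\text{for every Schwartz function }\ffi\ne0.
\end{equation}
Next, if $p,q,r>0$ and $r\le p+q$, then $\max(p,q)\ge r/2$, so that
\begin{equation}\label{eq:pqr}
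(pq)^{-s}\le2^sr^{-s}(p^{-s}+q^{-s}).
\end{equation}
Taking $p=1+|\xi|$, $q=1+|\xi^{-1}\eta|$, $r=1+|\eta|$ and integrating in $\xi$, we
obtain
\begin{equation}\label{eq:sub}
\rho*\rho\le C\rho.
\end{equation}

\section{Distributions on $\fN$}\label{sec:dist}

\subsection{The space $\DL$ and a representation theorem}

The spaces $\cD$, $\cD'$, $\cS$, $\cS'$ are those of the underlying $\R^n$.

\begin{definition}
Let $\cB$ be the space of smooth functions $b$ such that every $X_Ib$ is bounded,
with the seminorms $\norm{X_Ib}_\infty$. Let $\dot\cB$ be the subspace on which
every $X_Ib$ vanishes at infinity. The space $\DL$ of \emph{integrable
distributions} is the strong dual of $\dot\cB$.
\end{definition}

The cut-offs $\chi^R=\chi\circ\delta_{1/R}$, $R\ge1$, are bounded in $\cB$ and equal
$1$ on $B(0,R)$. Hence $\cD$ is dense in $\dot\cB$, and a distribution $S$ is
integrable if and only if, for some $C$ and $m$,
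\begin{equation}\label{eq:int}
|\scal{S,\ffi}|\le C\max_{|I|\le m}\norm{X_I\ffi}_\infty,\qquad\ffi\in\cD.
\end{equation}

Let $v$ be smooth and positive. We say that a smooth function $\psi$ is
\emph{dominated by $v$} if $|X_I\psi|\le C_Iv$ for all $I$, and that $v$ is a
\emph{weight} if it is dominated by itself. For instance, $1$ and $\rho$ are
weights. If $v$ is a weight then so is $1/v$, because $vX_I(1/v)$ is a polynomial in
the bounded functions $(X_Jv)/v$.

\begin{theorem}\label{th:rep}
Let $v$ be a weight and $T\in\cD'$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $vT\in\DL$;
\item[(b)] there are finitely many functions $g_I\in L^1(v\dl)$ such that
\begin{equation}\label{eq:rep}
\scal{T,\ffi}=\sum_I\int g_I\,X_I\ffi\dl,\qquad\ffi\in\cD;
\end{equation}
\item[(c)] $\psi T\in\DL$ for every $\psi$ dominated by $v$.
\end{enumerate}
\end{theorem}

Condition (b) says that $T$ is a finite sum of left-invariant derivatives of
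functions in $L^1(v\dl)$. Note that it depends only on the size of $v$.

\begin{proof}
(a)$\Rightarrow$(b). Take $m$ as in \eqref{eq:int} for $S=vT$. The map
$\ffi\mapsto(X_I\ffi)_{|I|\le m}$ embeds $\cD$ in a finite product of copies of
$\mathcal C_0(\fN)$, and $vT$ is a bounded linear form on its image. The
Hahn--Banach and Riesz theorems provide finite complex measures $\nu_I$ for which
the first equality below holds:
\[
\scal{vT,\ffi}=\sum_{|I|\le m}\int X_I\ffi\dd\nu_I
=\sum_{|I|\le m}\int f_I\,\Lambda X_I\ffi\dl.
\]
The second is Lemma \ref{lem:dirac} applied to $X_I\ffi$, with
$f_I(\xi)=\int E(\eta^{-1}\xi)\dd\nu_I(\eta)$, so that $f_I\in L^1$. Now replace
$\ffi$ by $\ffi/v$. The product rule gives \eqref{eq:rep}, with coefficients that
are linear combinations of the functions $f_IX_J(1/v)$. These lie in $L^1(v\dl)$
since $1/v$ is a weight.

(b)$\Rightarrow$(c). We have $\scal{\psi T,\ffi}=\sum\int g_IX_I(\psi\ffi)\dl$ and
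$|X_I(\psi\ffi)|\le Cv\max_{|J|\le|I|}\norm{X_J\ffi}_\infty$. So $\psi T$ satisfies
\eqref{eq:int}.

(c)$\Rightarrow$(a). Take $\psi=v$.
\end{proof}

\subsection{The $\cS'$-convolution}

For $S\in\DL$ and $b\in\cB$, put
\[
\scal{S,b}=\lim_{R\to\infty}\scal{S,\chi^Rb}.
\]
By Theorem \ref{th:rep} with $v=1$ and dominated convergence, the limit exists and
equals $\sum\int g_IX_Ib\dl$ for any representation \eqref{eq:rep} of $S$ with
$g_I\in L^1$. This is therefore the pairing used in \cite{DDJP}.

\begin{definition}
Two tempered distributions $F,G$ are \emph{$\cS'$-convolvable} if
$(\ffi*\check G)F\in\DL$ for all $\ffi\in\cS$. Their convolution is then given by
$\scal{F*G,\ffi}=\scal{(\ffi*\check G)F,1}$.
\end{definition}

\subsection{Weighted distributions and their test functions}

\begin{definition}
The space $\omega_{Q+\Gamma}\DL$ consists of those $T\in\cS'$ for which
$\rho T\in\DL$, and carries the topology induced by $T\mapsto\rho T$. The space
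$\cA$ consists of the functions dominated by $\rho$, and carries the norms
\[
\norm{\psi}_m=\max_{|I|\le m}\ \sup_{\fN}\frac{|X_I\psi|}{\rho},\qquad m=0,1,\dots
\]
\end{definition}

Clearly $\cA$ contains $\cS$, $\cK$ and $\rho\cB$. By \eqref{eq:sub} it is closed
under convolution, with
\begin{equation}\label{eq:alg}
\norm{\psi*k}_m\le C\norm{\psi}_0\norm{k}_m.
\end{equation}
Let $T\in\omega_{Q+\Gamma}\DL$ be written as in \eqref{eq:rep}, with
$g_I\in L^1(\rho\dl)$ and $|I|\le m$. We extend $T$ to $\cA$ by
\begin{equation}\label{eq:ext}
\scal{T,\psi}:=\scal{\psi T,1}=\lim_{R\to\infty}\scal{T,\chi^R\psi}
=\sum_{|I|\le m}\int g_I\,X_I\psi\dl,
\end{equation}
where the last equality is again dominated convergence. Thus
$|\scal{T,\psi}|\le C\norm{\psi}_m$, and $\scal{T,\rho b}=\scal{\rho T,b}$ for
$b\in\cB$.

\section{The $\cS'$-convolution of distributions with the Poisson kernel}
\label{sec:main}

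\subsection{Characterization of the convolvable distributions}

We can now prove the main theorem, \cite[Theorem 4.1]{DDJP}, together with the
description of the space by derivatives.

\begin{theorem}\label{th:main}
Let $\PP$ have property $(\cR_\Gamma)$ and let $T\in\cS'$. The following conditions
are equivalent:
\begin{enumerate}
\item[(i)] $T\in\omega_{Q+\Gamma}\DL$;
\item[(ii)] $T$ is a finite sum of left-invariant derivatives of functions in
$L^1(\omega_{-Q-\Gamma}\dl)$;
\item[(iii)] $T$ and $\PP_a$ are $\cS'$-convolvable for every $a>0$;
\item[(iv)] $T$ and $\PP_a$ are $\cS'$-convolvable for at least one $a>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $a>0$ and $\ffi\in\cS\setminus\{0\}$. As $\check\PP_a\in\cK$, \eqref{eq:size}
gives
\[
|X_I(\ffi*\check\PP_a)|=|\ffi*X_I\check\PP_a|\le C_I\,|\ffi|*\rho\le C_I\,\rho.
\]
So $\ffi*\check\PP_a$ is dominated by $\rho$, and Theorem \ref{th:rep} with $v=\rho$
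yields (i)$\Leftrightarrow$(ii)$\Rightarrow$(iii). Trivially (iii)$\Rightarrow$(iv).

Now take $a$ as in (iv) and $\ffi\ge0$. Then
$v=\ffi*\check\PP_a\ge c\,\ffi*\rho\ge c\rho$ by \eqref{eq:size}. With the previous
estimate, this shows that $v$ is a weight and $v\asymp\rho$. Since $vT\in\DL$,
Theorem \ref{th:rep} for this $v$ yields (ii).
\end{proof}

\begin{remark}
The integrability of $\rho$ played no role in this proof. Theorem \ref{th:main}
thus holds for every real $\Gamma$, with $|s|$ as the exponent in \eqref{eq:peetre}.
\end{remark}

\subsection{Regularity of the Poisson integral}

In the rest of this section $\PP$ has property $(\cR_\Gamma)$,
$T\in\omega_{Q+\Gamma}\DL$, and $g_I$ and $m$ are as in \eqref{eq:ext}.

\begin{lemma}\label{lem:fub}
For every $K\in\cK$, the distributions $T$ and $K$ are $\cS'$-convolvable, and
$T*K$ is the function
\begin{equation}\label{eq:fun}
\eta\mapsto\scal{T,\check K(\eta^{-1}\,\cdot\,)}
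=\sum_I\int g_I(\xi)\,(X_I\check K)(\eta^{-1}\xi)\dl(\xi).
\end{equation}
This function belongs to $L^1(\rho\dl)$, and
\begin{equation}\label{eq:dual}
\int(T*K)\,\psi\dl=\scal{T,\psi*\check K},\qquad\psi\in\cA.
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in\cA$ we have $\psi*\check K\in\cA$ by \eqref{eq:alg}, so Theorem
\ref{th:rep} gives convolvability. Let $u$ be the function \eqref{eq:fun}. By
\eqref{eq:sub},
\[
\iint|g_I(\xi)|\,\rho(\eta)\rho(\eta^{-1}\xi)\dl(\eta)\dl(\xi)
\le C\int|g_I|\rho\dl<\infty.
\]
Hence $u\in L^1(\rho\dl)$, and Fubini's theorem gives
\[
\int u\psi\dl=\sum_I\int g_I\,(\psi*X_I\check K)\dl=\scal{T,\psi*\check K}.
\]
For $\psi\in\cS$ the right-hand side is $\scal{T*K,\psi}$ by definition, so $u=T*K$.
\end{proof}

\begin{corollary}\label{cor:reg}
The function $u(\eta,a)=T*\PP_a(\eta)$ is smooth on $\fS$. For all $J$ and $k$,
\[
X_Ju=T*X_J\PP_a,\qquad(a\partial_a)^ku=T*(a\partial_a)^k\PP_a,
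\]
and for each $a>0$ these functions belong to $L^1(\rho\dl)$. If a left-invariant
differential operator $\cL$ on $\fS$ annihilates $(\eta,a)\mapsto\PP_a(\eta)$, then
$\cL u=0$.
\end{corollary}

\begin{proof}
Write $X_I^\xi$ for $X_I$ acting in the variable $\xi$. By \eqref{eq:fun},
\[
u(\eta,a)=\sum_I\int g_I(\xi)\,X_I^\xi\bigl[\PP_a(\xi^{-1}\eta)\bigr]\dl(\xi).
\]
By \eqref{eq:scale} and the stability properties of $\cK$, the factor following
$g_I$ has the form $a^{-d}K_a(\xi^{-1}\eta)$ with $K\in\cK$ and $d\ge0$. It keeps
this form when we apply $a\partial_a$, or $X_j$ in the variable $\eta$. By
\eqref{eq:peetre}, such an expression is $O(\rho(\xi))$ locally uniformly in
$(\eta,a)$. So $u$ is smooth and may be differentiated under the integral.

Derivatives in $(\eta,a)$ commute with $X_I^\xi$. Lemma \ref{lem:fub}, applied to
$X_J\PP_a$ and $(a\partial_a)^k\PP_a$, then gives the two formulas and the
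integrability. Finally $(\xi^{-1}\eta,a)=(\xi^{-1},1)(\eta,a)$, so $\cL$ annihilates
$\PP_a(\xi^{-1}\eta)$ for every $\xi$, and $\cL u=0$.
\end{proof}

\subsection{The Dirichlet problem}

Here we normalize $\int\PP\dl=1$. For any other normalization, the limit below is
multiplied by $\int\PP\dl$. Put
\[
\varepsilon(a)=a^\Gamma+\int\min(a|\xi|,2)\,\PP(\xi)\dl(\xi),
\]
which tends to $0$ with $a$ by dominated convergence.

\begin{theorem}\label{th:bdry}
Let $T\in\omega_{Q+\Gamma}\DL$. Then $T*\PP_a\to T$ in $\omega_{Q+\Gamma}\DL$ as
$a\to0^+$. More precisely, for $b\in\cB$ and $0<a\le1$,
\[
|\scal{\rho\,(T*\PP_a-T),b}|\le C\,\varepsilon(a)\max_{|I|\le m+1}\norm{X_Ib}_\infty,
\]
where $C$ does not depend on $a$ or $b$.
\end{theorem}

\begin{proof}
Let $\psi=\rho b$, so that $\norm{\psi}_{m+1}\le C\max_{|I|\le m+1}\norm{X_Ib}_\infty$.
By \eqref{eq:dual}, the pairing to be estimated is
$\scal{T,\psi*\check\PP_a-\psi}$. It therefore suffices to show that
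\begin{equation}\label{eq:approx}
\norm{\psi*\check\PP_a-\psi}_m\le C\,\varepsilon(a)\norm{\psi}_{m+1}.
\end{equation}
Write $R_\xi\psi(\eta)=\psi(\eta\xi)$ and $k=(1-\chi)\PP_a$. Since
$\psi*\check\PP_a=\int R_\xi\psi\,\PP_a(\xi)\dl(\xi)$ and $\int\PP_a\dl=1$,
\begin{equation}\label{eq:split}
\psi*\check\PP_a-\psi=\int(R_\xi\psi-\psi)\,\chi(\xi)\PP_a(\xi)\dl(\xi)
+\psi*\check k-\psi\int k\dl.
\end{equation}

Consider the first term. From $\exp(tX)\,\xi=\xi\exp(t\operatorname{Ad}(\xi^{-1})X)$
we get $XR_\xi\psi=R_\xi\bigl((\operatorname{Ad}(\xi^{-1})X)\psi\bigr)$. Together
with \eqref{eq:peetre}, this shows that the $R_\xi$ are bounded for $\norm{\cdot}_m$,
uniformly for $\xi$ in a compact set. If $|\xi|\le2$, then $\xi=\exp Z$ with
$Z=\sum\xi_jX_j$ and $|\xi_j|\le C|\xi|$. Hence
\[
\norm{R_\xi\psi-\psi}_m\le\int_0^1\norm{R_{\exp tZ}\,Z\psi}_m\dd t
\le C|\xi|\,\norm{\psi}_{m+1}.
\]
Since $\int|\xi|\chi(\xi)\PP_a(\xi)\dl(\xi)\le\varepsilon(a)$, the first term of
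\eqref{eq:split} obeys the bound in \eqref{eq:approx}.

For the other two terms, note that for $|\eta|\ge1$, by \eqref{eq:scale},
\[
|X_I\check\PP_a(\eta)|\le Ca^{-Q-d(I)}(|\eta|/a)^{-Q-\Gamma-d(I)}
\le Ca^\Gamma\rho(\eta).
\]
As $1-\chi$ belongs to $\cB$ and vanishes on $B(0,1)$, it follows that
$\norm{\check k}_m\le Ca^\Gamma$, and in particular $0\le\int k\dl\le Ca^\Gamma$. By
\eqref{eq:alg}, both terms have norm at most $Ca^\Gamma\norm{\psi}_m$. This proves
\eqref{eq:approx}. The resulting estimate is uniform for $b$ in a bounded subset of
$\dot\cB$, so the convergence holds in the strong topology.
\end{proof}

\begin{remark}
If the kernel is $\cL$-harmonic, Corollary \ref{cor:reg} and Theorem \ref{th:bdry}
solve the Dirichlet problem for $\cL$ with any datum in $\omega_{Q+\Gamma}\DL$.
Integration in polar coordinates shows that the rate $\varepsilon(a)$ is
$O(a^{\min(\Gamma,1)})$ for $\Gamma\ne1$ and $O(a\log(2/a))$ for $\Gamma=1$.
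\end{remark}

\section{Global estimates for Poisson integrals of measures}\label{sec:global}

We end with \cite[Theorem 5.1]{DDJP}. It is proved there for $\Gamma\ge1$, by an
inductive selection of dyadic pieces that goes back to Sj\"ogren (see \cite{Sj}).
The argument below covers every $\Gamma>0$. Its principle is known on $\R^n$.
Vitali's lemma is used in a similar way in \cite{BVY}, and the Euclidean form of
\eqref{eq:vitali} is a case of the estimate of Dai et al.\ for lifted maximal
operators. That estimate is recalled and extended in \cite{YYZ}, where bounds for
generalized Poisson integrals are also deduced by summation.

\begin{notation}
We write $|\Omega|$ for the measure of $\Omega\subset\fS$ with respect to
$\mathrm d\lambda\dd a$. If $\mu$ is a Radon measure on $\fN$, not necessarily
positive, with $\int\rho\dd|\mu|<\infty$, we put
$\mu*\PP_a(\eta)=\int\PP_a(\xi^{-1}\eta)\dd\mu(\xi)$. By Fubini's theorem, this
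agrees with the $\cS'$-convolution.
\end{notation}

\begin{theorem}\label{th:weak}
Let $\PP$ have property $(\cR_\Gamma)$, let $M=\int\rho\dd|\mu|<\infty$, and set
\[
F(\eta,a)=a^{-1}(1+a+|\eta|)^{-Q-\Gamma}\,|\mu*\PP_a(\eta)|.
\]
Then $|\{F>\tau\}|\le CM/\tau$ for all $\tau>0$. Moreover, $a^{1-\Gamma}F$ is
bounded on $\{a>a_0\}$ for every $a_0>0$.
\end{theorem}

\begin{proof}
Let $\nu$ be the sum of $\rho|\mu|$ and a point mass $M$ at the origin, so that
$\nu(\fN)=2M$. We use $\PP_a(\zeta)\le Ca^\Gamma(a+|\zeta|)^{-s}$, and
\eqref{eq:pqr} with $p=1+a+|\eta|$, $q=a+|\xi^{-1}\eta|$, $r=1+|\xi|$. The point mass
absorbs the term $p^{-s}$, and we get
\begin{equation}\label{eq:U}
F(\eta,a)\le C\int\frac{a^{\Gamma-1}}{(a+|\xi^{-1}\eta|)^{Q+\Gamma}}\dd\nu(\xi).
\end{equation}
In particular $a^{1-\Gamma}F\le CMa^{-Q-\Gamma}$, which proves the second assertion.

Put $V(\eta,r)=r^{-Q-1}\nu(B(\eta,r))$ and fix $t>0$. The balls $B(\eta,r)$ with
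$V(\eta,r)>t$ have bounded radii. By Vitali's lemma \cite[Theorem 1.2]{He}, there are
disjoint balls $B(\eta_i,r_i)$ among them, at most countably many, such that each
ball $B(\eta,r)$ of the family meets some $B(\eta_i,r_i)$ with $r\le2r_i$. So the
sets $B(\eta_i,3r_i)\times(0,2r_i]$ cover $\{V>t\}$, and
\begin{equation}\label{eq:vitali}
|\{V>t\}|\le2\cdot3^Q\sum_ir_i^{Q+1}
\le\frac Ct\sum_i\nu\bigl(B(\eta_i,r_i)\bigr)\le\frac{CM}t.
\end{equation}

Splitting the integral in \eqref{eq:U} according to the least $k\ge0$ for which
$|\xi^{-1}\eta|<2^ka$, we find
\[
F(\eta,a)\le C_0\sum_{k\ge0}2^{k(1-\Gamma)}V(\eta,2^ka).
\]
Choose $c_0$ with $c_0C_0\sum_k2^{-k\Gamma/2}=1$. If $F(\eta,a)>\tau$, then
$V(\eta,2^ka)>t_k:=c_0\tau2^{k(\Gamma/2-1)}$ for some $k$. By \eqref{eq:vitali},
\[
|\{F>\tau\}|\le\sum_{k\ge0}2^{-k}|\{V>t_k\}|
\le\frac{CM}\tau\sum_{k\ge0}2^{-k\Gamma/2}\le\frac{CM}{\tau}.\qedhere
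\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} J. Alvarez, M. Guzm\'an-Partida and S. P\'erez-Esteva,
\emph{Harmonic extensions of distributions}, Math. Nachr. 280 (2007), 1443--1466.

\bibitem{AGS} J. Alvarez, M. Guzm\'an-Partida and U. Sk\'ornik,
\emph{$\cS'$-convolvability with the Poisson kernel in the Euclidean case and the
product domain case}, Studia Math. 156 (2003), 143--163.

\bibitem{BVY} H. Brezis, J. Van Schaftingen and P.-L. Yung,
\emph{A surprising formula for Sobolev norms}, Proc. Natl. Acad. Sci. USA 118 (2021),
e2025254118.

\bibitem{BDH} D. Buraczewski, E. Damek and A. Hulanicki,
\emph{Asymptotic behavior of Poisson kernels on $NA$ groups}, Comm. Partial
Differential Equations 31 (2006), 1547--1589.

\bibitem{DDJP} E. Damek, J. Dziuba\'nski, Ph. Jaming and S. P\'erez-Esteva,
\emph{Distributions that are convolvable with generalized Poisson kernel of solvable
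extensions of homogeneous Lie groups}, Math. Scand. 105 (2009), 31--65. Statements
are numbered as in arXiv:math/0612368.

\bibitem{DM} J. Dixmier and P. Malliavin,
\emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables},
Bull. Sci. Math. (2) 102 (1978), 305--330.

\bibitem{FS} G. B. Folland and E. M. Stein,
\emph{Hardy spaces on homogeneous groups}, Mathematical Notes 28, Princeton
University Press, 1982.

\bibitem{HS} W. Hebisch and A. Sikora,
\emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. 96
(1990), 231--236.

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{HO} Y. Hirata and H. Ogata,
\emph{On the exchange formula for distributions}, J. Sci. Hiroshima Univ. Ser. A 22
(1958), 147--152.

\bibitem{Ho} J. Horv\'ath, \emph{Topological vector spaces and distributions, I},
Addison-Wesley, 1966.

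\bibitem{Sc} L. Schwartz, \emph{Th\'eorie des distributions}, Hermann, 1966.

\bibitem{Sh} R. Shiraishi,
\emph{On the definition of convolutions for distributions}, J. Sci. Hiroshima Univ.
Ser. A 23 (1959), 19--32.

\bibitem{Sj} P. Sj\"ogren,
\emph{Weak $L^1$ characterizations of Poisson integrals, Green potentials and $H^p$
spaces}, Trans. Amer. Math. Soc. 233 (1977), 179--196.

\bibitem{Wi} J. Wittsten,
\emph{Generalized axially symmetric potentials with distributional boundary values},
arXiv:1411.4268.

\bibitem{YYZ} D. Yang, W. Yuan and Y. Zhao,
\emph{Optimal weak-type estimates and their applications of lifted rough maximal
operators}, arXiv:2607.08277.

\end{thebibliography}

\end{document}
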